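# A short proof that normalized Nash blowups of G-stable and smooth-polytope cones are characteristic-free

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castillo, Duarte, Leyton-Álvarez and Liendo proved that the Newton polyhedron defining the normalized Nash blowup of an affine toric variety is independent of the characteristic when the dual cone is G-stable, or is the cone over a smooth G-flat polytope. We prove this directly from the definitions. The first case takes one basis exchange, and the second takes one coordinatewise inequality. G-flatness is not needed. The same inequality gives their one-step resolution theorem, and shows that normalization is unnecessary there, except for surfaces in characteristic 2.

## 1. Introduction

### Definitions

Let $C\subset\mathbb R^d$ be a pointed, full-dimensional, rational polyhedral cone. It is the cone called $\sigma^\vee$ in [CDLL]. Put $S=C\cap\mathbb Z^d$. The *Hilbert basis* $H=G(C)$ is the set of nonzero elements of $S$ that are not sums of two nonzero elements of $S$. It is finite and generates $S$.

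A *frame* is a subset $B\subset H$ that is a basis of $\mathbb R^d$. It is *unimodular* if $\det B=\pm1$. Write $s(B)$ for the sum of its elements. For $p$ zero or prime, put

$$
J_p=\{s(B): B\text{ a frame},\ \det B\ne0\text{ in characteristic }p\},
\qquad
\mathcal N_p=\operatorname{conv}(J_p)+C .
$$

Over an algebraically closed field $\mathbf k$ of characteristic $p$, the normalized Nash blowup of $\operatorname{Spec}\mathbf k[S]$ is the toric variety of the normal fan of $\mathcal N_p$ [GT, DJN].

Let $\Gamma_+=\operatorname{conv}(S\setminus\{0\})$. Following [CDLL], the cone $C$ is *G-stable* if

1. $H$ is the set of lattice points on the compact faces of $\Gamma_+$, and
2. $G(\operatorname{cone}A)=H\cap\operatorname{cone}A$ for every $A\subset H$.

We call these conditions (G1) and (G2).

An $n$-dimensional lattice polytope $P\subset\mathbb R^n$ is *smooth* if the primitive edge directions at each vertex form a basis of $\mathbb Z^n$. Put $\omega_P=\operatorname{cone}(P\times\{1\})\subset\mathbb R^{n+1}$. The polytope is *G-flat* if $G(\omega_P)\subset P\times\{1\}$.

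### Results

**Theorem 1.** *Suppose that*

*(a) $C$ is G-stable, or*

*(b) $C=\omega_P$ for a smooth lattice polytope $P$.*

*Then every vertex of $\mathcal N_0$ is the sum of a unimodular frame, and $\mathcal N_p=\mathcal N_0$ for every prime $p$.*

**Theorem 2.** *Let $P\subset\mathbb R^n$ be a smooth lattice polytope of dimension $n\geq1$, let $\mathbf k$ be algebraically closed of characteristic $p\ge0$, and let $X=\operatorname{Spec}\mathbf k[\omega_P\cap\mathbb Z^{n+1}]$. Then the normalized Nash blowup of $X$ is nonsingular. If $(n,p)\ne(1,2)$, the Nash blowup itself is nonsingular.*

### Previous work

Independence of the characteristic was proved for normal toric surfaces by Duarte, Jeffries and Núñez-Betancourt [DJN], and for 2-generic determinantal varieties by Dalbelo, Duarte and Ruas [DDR].

Theorem 1, with the extra hypothesis in (b) that $P$ is G-flat, is the main theorem of [CDLL] (Theorem 2.16 and Corollary 3.10). Theirs is the only earlier proof I know of.

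* For (a), they show that G-stability passes to suitable subcones and refinements. They construct G-desingularizations of G-stable fans by a nested induction (Theorem 2.11). They then desingularize a minimal singular face of the cone of a frame, and use this to write the sum of the frame as a proper convex combination.
* For (b), they determine the vertices and edges of the *barycentric hull* of $P$ (Theorem 3.9), using two lemmas on smooth polytopes.

The normalized statement of Theorem 2, for G-flat $P$, is [CDLL, Theorem 3.14]. The statement without normalization was known for segments in characteristic zero [DS], and for products of two standard simplices [EG, DDR].

### What is new

The main contribution is the proof of Theorem 1 in Section 2. It uses only the definitions and elementary convexity. It needs no subdivisions, desingularizations, induction or barycentric hulls.

The proof also strengthens the statements in two ways.

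* G-flatness is removed from both theorems. Whether every smooth polytope is G-flat is Oda's problem. It has a positive answer in dimension three (see [CL]) and, to my knowledge, is open in general (see [L, §10]).
* Theorem 2 holds without normalization when $(n,p)\neq(1,2)$.

The exchange step is the usual optimality test for minimum-weight bases of a matroid [E]. Greedy selection of bases was applied to logarithmic Jacobian ideals by Cobo Pablos and González Pérez [CG, Lemma 5.1]. The frame $B_v$ below is a "corner" in the sense of [CDLL].

## 2. Proof of Theorem 1

Clearly $\mathcal N_p\subset\mathcal N_0$. The polyhedron $\mathcal N_0$ is the convex hull of its vertices plus $C$, and the sum of a unimodular frame lies in every $J_p$. So it suffices to prove the assertion about vertices.

Fix a vertex $s$ of $\mathcal N_0$ and a linear form $w$ such that

$$
s\ \text{ is the only point of }\mathcal N_0\text{ at which }w\text{ attains its minimum.}\tag{1}
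$$

Since $s+C\subset\mathcal N_0$, the form $w$ is positive on $C\setminus\{0\}$. Its minimum on $\mathcal N_0$ is attained on $J_0$, so $s=s(B)$ for some frame $B=\{b_1,\dots,b_d\}$.

### Case (a)

Let $h\in H\cap\operatorname{cone}B$. We show that $h\in B$. Write $h=\sum c_ib_i$ with all $c_i\ge0$, and put $t=\sum c_i>0$.

First, $t\le1$. The half-line $\{rh/t:r\ge1\}$ lies in $\Gamma_+$, because for each integer $r\geq1$ the point $rh/t$ is a convex combination of $rb_1,\dots,rb_d$. If $t>1$, then $h$ is a relative interior point of this half-line. Every face of $\Gamma_+$ containing $h$ then contains the whole half-line, contrary to (G1).

Now, among the indices with $c_k>0$, choose $k$ with $w(b_k)$ largest. Then

$$
w(h)\le t\,w(b_k)\le w(b_k).
$$

Since $c_k\neq0$, replacing $b_k$ by $h$ gives a frame. Its sum $s-b_k+h$ has $w$-value at most $w(s)$. By (1), $h=b_k$.

Thus $H\cap\operatorname{cone}B=B$. By (G2), $B$ generates the semigroup $\mathbb Z^d\cap\operatorname{cone}B$. Adding a large multiple of $s$ moves any lattice point into $\operatorname{cone}B$, so $B$ generates the group $\mathbb Z^d$. Hence $B$ is unimodular.

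### Case (b)

Here $d=n+1$. Choose a vertex $v$ of $P$ that minimizes $x\mapsto w(x,1)$ on $P$. Since $P$ is smooth, a change of coordinates $(x,m)\mapsto(U(x-mv),m)$ with $U\in GL_n(\mathbb Z)$ lets us assume that

$$
v=0\qquad\text{and}\qquad 0,e_1,\dots,e_n\in P\subset\mathbb R_{\ge0}^n.\tag{2}
$$

Every nonzero element of $S$ has last coordinate at least 1, so all lattice points of $P\times\{1\}$ lie in $H$. Therefore

$$
B_v=\{(0,1),(e_1,1),\dots,(e_n,1)\}
$$

is a unimodular frame.

Write any frame $B'$ as the columns of a matrix. The entries are nonnegative integers, no row is zero, and every entry of the last row is at least 1. Taking row sums gives

$$
s(B')\ \ge\ (1,\dots,1,n+1)=s(B_v)\qquad\text{coordinatewise.}\tag{3}
$$

The coefficients of $w$ are nonnegative. Indeed, $w(0,1)>0$, and $w(e_i,0)=w(e_i,1)-w(0,1)\ge0$ by the choice of $v$. So (3) with $B'=B$ gives $w(s)\ge w(s(B_v))$. By (1), $s=s(B_v)$. ∎

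This completes the proof of the main theorem of [CDLL].

## 3. Proof of Theorem 2

We use the standard chart description of the Nash blowup, which also underlies [CDLL].

> The Nash blowup of $\operatorname{Spec}\mathbf k[S]$ is the blowup of the ideal generated by the monomials with exponents in $J_p$ ([GT, Proposition 60] for $p=0$, and [DJN, Theorem 1.9] for $p>0$). It is covered by the charts $\operatorname{Spec}\mathbf k[S_s]$, where $s$ runs over the vertices of $\mathcal N_p$ and $S_s$ is the semigroup generated by $S$ and $J_p-s$ [GT, Proposition 32].

The normalization of such a chart has semigroup $\mathbb Z^d\cap\operatorname{cone}(\mathcal N_p-s)$. By Theorem 1, these semigroups do not depend on $p$. So the first assertion of Theorem 2 follows from the case $p=0$ of the second. From now on, assume $(n,p)\neq(1,2)$.

If $P$ is a unimodular simplex, then $X$ is an affine space and there is nothing to prove. Assume it is not.

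Let $s$ be a vertex of $\mathcal N_p=\mathcal N_0$. Use the coordinates (2) from case (b), in which $s=s(B_v)$. By (2) and (3),

$$
(0,1)\in S_s\subset\mathbb Z_{\ge0}^{n+1}.
$$

We show that $s+(e_i,0)\in J_p$ for each $i$. Then $S_s=\mathbb Z_{\ge0}^{n+1}$, and the chart is an affine space.

If $n=1$, then $2\in P$ and $p\ne2$. The frame $\{(0,1),(2,1)\}$ has determinant $\pm2$ and sum $s+(1,0)$, as required.

If $n\ge2$, it suffices to find $j\ne i$ with $e_i+e_j\in P$. Replacing $(e_j,1)$ by $(e_i+e_j,1)$ in $B_v$ then gives a unimodular frame with sum $s+(e_i,0)$. This replacement and the existence of $j$ appear in [CDLL, Theorem 3.9 and Lemma 3.12]. We include a proof of existence.

Suppose there is no such $j$. For each $j\neq i$, the face $F_j=P\cap\operatorname{span}(e_i,e_j)$ is a smooth lattice polygon. It contains $e_i$ and $e_j$ but not $e_i+e_j$. By convexity it contains no point $xe_i+ye_j$ with $x,y\ge1$. Its vertices therefore lie on the two axes, so

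$$
F_j=\operatorname{conv}(0,ae_i,be_j)
$$

for some positive integers $a,b$. Smoothness at $ae_i$ gives $b\mid a$, and smoothness at $be_j$ gives $a\mid b$. Since $e_i+e_j\notin F_j$, we get $a=b=1$.

So $e_i$ is a vertex of $P$, and its $n$ edges lead to $0$ and to the $e_j$ with $j\ne i$. The function $x_1+\dots+x_n$ increases along none of these edges, so it is at most 1 on $P$. By (2), $P=\operatorname{conv}(0,e_1,\dots,e_n)$. This contradicts our assumption. ∎

## 4. Remarks

**The exception in Theorem 2 is needed.** For $P=[0,2]$ and $p=2$, we have $J_2=\{(1,2),(3,2)\}$. The semigroup of the chart at $(1,2)$ is generated by $(0,1)$, $(1,1)$ and $(2,0)$. It generates the group $\mathbb Z^2$ and contains $(2,0)$ but not $(1,0)$. So this chart is not normal.

**Determinantal varieties.** A product of two standard simplices is smooth, and the corresponding $X$ is the variety of matrices of rank at most one. Theorem 2 therefore contains the main theorem of [DDR], of which [CDLL] recovers the normalized version.

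**The exchange argument for arbitrary cones.** For any $C$, if $s(B)$ is a vertex of $\mathcal N_0$, then the simplex $\operatorname{conv}(\{0\}\cup B)$ is *empty*: its only lattice points are its vertices.

To see this, take $w$ as in (1), and let $x=\sum c_ib_i$ be a nonzero lattice point of the simplex. Choose $k$ as in case (a), so that $c_k>0$ and $w(x)\le w(b_k)$. Write $x$ as a sum of elements of $H$. Some summand $h$ has nonzero $b_k$-coordinate, and $w(h)\le w(x)\le w(b_k)$. Replacing $b_k$ by $h$ and applying (1) gives $h=b_k$. Then $x-h\in C$ and $w(x-h)\le0$, so $x=b_k$.

Consequently $\mathcal N_p=\mathcal N_0$ for all $p$ whenever every frame with an empty simplex is unimodular. For $d=2$ this condition always holds, by Pick's formula, which recovers the surface case of [DJN].
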